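\documentclass[a4paper,11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,mathtools,framed}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mresult}{Main Result}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{result}{\begin{framed}\begin{mresult}\leavevmode}{\end{mresult}\end{framed}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\DE}{\mathrm{DE}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Carbon and Idling Prices\\ in Dynamic Traffic Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

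\begin{document}
\maketitle

\begin{abstract}
We study uniform prices in Vickrey's queueing model of dynamic traffic, allowing arbitrary networks, many origin--destination pairs, heterogeneous values of time, and fixed or freely chosen departure times.
We prove that one price~$\mu$ per unit of time spent in a queue does the work of a whole system of time-dependent edge tolls: the social cost of \emph{every} dynamic equilibrium exceeds that of the best queue-free flow by at most $O(\mu^{-1/2})$, while payments stay bounded.
The bound is explicit and tight up to a universal constant.
Together with one price per pollutant, the idling price implements every positive vector of emission budgets.
In a tradable credit scheme, the cost of every market equilibrium tends to the least cost of meeting the budgets without queues, and the credit prices tend to marginal abatement costs.
If vehicles can park, the comparison extends to all flows.
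Without the idling price, meeting a budget can be more expensive by an arbitrary factor.
The proof rests on an entropy identity that limits how much the queues of an equilibrium can oscillate.
\end{abstract}

\section{Introduction}

Emission trading is being extended to road transport. It brings an instrument that is much coarser than the tolls of transport economics, because a carbon price is the same on every road and at every hour.
Griesbach, Harks, Klimm, Markl, and Warode~\cite{GHKMW} analyzed such uniform prices in static Wardrop networks.
With constant emission factors, they can enforce any feasible emission budget.
When emissions grow with congestion, the budget may have to be relaxed by the price of anarchy.
Among the directions left open in~\cite{GHKMW} are dynamic traffic, and pricing rules that work regardless of the selected equilibrium and of uncertain parameters. This paper addresses both.

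We use the queueing model of Vickrey~\cite{Vickrey69}, the standard model of traffic over time~\cite{KS11,CCL15}.
Every edge has a transit time and a capacity, and a first-in-first-out queue forms when the inflow exceeds the capacity.
Travelers choose a route and possibly a departure time, and they emit both when they drive and when they idle in a queue.
The classical remedy for congestion in this model is a separate toll for every edge and every moment of time.
To set these tolls, the regulator must know the demands and the preferences of all travelers.

We consider a much simpler instrument. In addition to a price~$\lambda_j$ for each externality class~$j$, there is an \emph{idling price}~$\mu$ per unit of time spent in a queue. It does not depend on the edge, the time, or the traveler.
The model covers the following settings.
\begin{description}
\item[Rush-hour traffic.] Travelers choose when to depart and weigh travel time against arriving early or late~\cite{Vickrey69,ADL90}.
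\item[Nash flows over time.] Departure rates are given and travelers choose routes~\cite{KS11,CCL15}. As suggested in~\cite{GHKMW}, we give each traveler an outside option, such as public transport.
\item[Carbon, pollutant, and cordon pricing.] Each trip produces a route-dependent amount of every externality, plus an amount proportional to its waiting time.
\item[Tradable credit schemes.] The regulator issues a number of credits for each externality, and the prices~$\lambda_j$ form on a market~\cite{YW11}.
\end{description}

On a single edge, the effect of $\mu$ can be read off from the classical solution~\cite{ADL90}: when waiting becomes more expensive, the queue shrinks in proportion, and the payment for waiting approaches the optimal toll.
In a network, each queue changes the times at which travelers reach the later queues, and there is no such explicit solution. We ask three questions.
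\begin{enumerate}
\item Can uniform prices make \emph{every} dynamic equilibrium of a general network nearly optimal?
\item How large must the idling price be?
\item Which emission budgets can be implemented, and at what social cost?
\end{enumerate}

\subsection{Our contribution}

The social cost of a flow counts travel time, schedule delay, and the use of outside options. Payments are transfers and are not counted.
Our benchmark is the best \emph{queue-free} flow, that is, the best assignment of travelers to routes and times that respects all capacities.

\paragraph{Efficiency of equilibria.}
Section~\ref{sec:eff} answers the first two questions.
Let $D$ be the total demand and $\bar o$ the largest cost of an outside option. The parameter $N$ bounds the total number of edge traversals, $\bar\alpha$ bounds the cost of a unit of delay apart from the idling price, and $K$ measures how quickly schedule costs and given departure rates vary. They are defined in~\eqref{eq:param}.

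\begin{result}
\begin{enumerate}
\item For all externality prices, every dynamic equilibrium minimizes the sum of social cost and priced externalities, relative to all queue-free flows, up to the error
\[
 \bar o\,\Bigl(\frac{\bar\alpha D}{\mu}+\sqrt{\frac{2NK}{\mu}}\Bigr)
\]
(Theorem~\ref{thm:main}).
\item The error is tight up to a universal constant, in arbitrarily large networks (Theorem~\ref{thm:lower}).
\item For one commodity with the classical schedule costs and routes of at most $n$ edges, the price of anarchy relative to queue-free flows is $1+O(\sqrt{n/\mu})$, whatever the demand, the capacities, and the transit times (Corollary~\ref{cor:poa}).
\end{enumerate}
\end{result}

The regulator needs only upper bounds on the parameters in order to choose~$\mu$.
A large price does not lead to large payments, since nobody pays more than $\bar o$ or waits longer than $\bar o/\mu$.

It is tempting to treat $\mu$ times the waiting time on an edge as a Lagrange multiplier for its capacity. The difficulty is that this multiplier can change by a constant within time $1/\mu$, which is also the order of the delay caused by the preceding queues.
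Thus, even vanishing queues might steer all users of a good route into the peaks of later queues, so that nobody takes that route.
The effect is real: in Theorem~\ref{thm:lower} it causes a loss of order $\mu^{-1/2}$, although the time lost in queues is only of order $\mu^{-1}$.
We control it with an entropy identity. An oscillating queue stretches the streams that pass through it on average, and the equilibrium condition permits very little stretching along a used route.

\paragraph{Implementability of budgets.}
Section~\ref{sec:budget} answers the third question.

\begin{result}
\begin{enumerate}
\item Every positive budget vector is implemented by a market equilibrium (Theorem~\ref{thm:exist}).
\item The cost of every market equilibrium is within $O(\mu^{-1/2})$ of the least cost of a queue-free flow respecting the budgets, and the market prices approach marginal abatement costs (Theorem~\ref{thm:market}). For $\mu=0$, the ratio of these costs is unbounded (Example~\ref{ex:carbon}).
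\item If vehicles can park, the upper bound on the cost holds asymptotically against all flows, with or without queues (Corollary~\ref{cor:park}).
\end{enumerate}
\end{result}

\subsection{Related work}

The single bottleneck and its optimal toll are due to Vickrey~\cite{Vickrey69}; see also Arnott, de Palma, and Lindsey~\cite{ADL90}.
Koch and Skutella~\cite{KS11} and Cominetti, Correa, and Larr\'e~\cite{CCL15} developed the theory of equilibria in networks.
Constant bounds on the price of anarchy were obtained by Bhaskar, Fleischer, and Anshelevich~\cite{BFA15} and by Correa, Cristi, and Oosterwijk~\cite{CCO22}. They concern one commodity and require that the capacities or the inflow rate be tailored to the instance.

Yang and Meng~\cite{YM98} derived optimal time-dependent tolls in a time-expanded network, and Akamatsu and Wada~\cite{AW17} proposed a permit market for every edge and time slot.
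Frascaria and Olver~\cite{FO22} constructed optimal flows and tolls in continuous time for one commodity with departure time choice.
Graf, Harks, and Schwarz~\cite{GHS25} characterized dynamic flows that are implementable by time-dependent edge tolls.
They also showed that with several commodities and fixed departure rates, tolls may fail even to approximate the optimum over all flows~\cite{GHS25b}. This motivates our queue-free benchmark and the parking assumption in Corollary~\ref{cor:park}.
Rosner, Schr\"oder, and Vargas Koch~\cite{RSV25} showed that constant tolls already destroy the uniqueness of equilibrium costs.

Charging for delay is an old proposal; see May and Milne~\cite{MM00}.
Sharon et al.~\cite{Sharon17} studied it under the name $\Delta$-tolling. They proved its optimality for static travel times of BPR type and evaluated it in dynamic models by simulation.
Brown and Marden~\cite{BM18} showed that large flow-dependent tolls are robustly near-optimal in static games.
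Queueing delays have long been interpreted as multipliers~\cite{LPW02}. For dynamic traffic, exact correspondences between equilibrium queues and optimal tolls are known for a single bottleneck~\cite{IY07} and, under conditions on the schedule costs, for corridors~\cite{SAS24}.
We know of no earlier efficiency guarantee for a uniform price in dynamic multi-commodity networks.

Our entropy identity adapts the entropy method of Bramson~\cite{Bramson96} for first-in-first-out fluid networks with fixed routing. Logarithms of the derivatives of arrival times also appear in~\cite{BFA15,CCO22}.
The existence proof combines the fixed-point argument for prices from~\cite{GHKMW} with the truncation of departure rates used by Han, Friesz, and Yao~\cite{HFY13}.
The averaging in Lemma~\ref{lem:round} follows Fleischer and Skutella~\cite{FS07}.

\section{The model}

Integrals without limits are over~$\R$. We write $z_+=\max\{z,0\}$ and $z_-=\max\{-z,0\}$, and we set $0\log 0=0$.

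We are given a directed graph $(V,E)$ in which edge $e$ has transit time $\tau_e>0$ and capacity $\nu_e>0$, and a finite set $I$ of commodities.
Commodity $i$ has a demand $d_i>0$, a value of time $\alpha_i>0$, and an outside option of cost $o_i>0$.
It has a finite nonempty set $\cP_i$ of routes, which are walks with between $1$ and $n_i$ edges, and a $\beta_i$-Lipschitz schedule cost $\sigma_i\colon\R\to\R_{\ge0}$ that depends on the arrival time.
Each commodity is of one of two kinds.
A \emph{flexible} commodity chooses its departure times, and $\sigma_i(t)\to\infty$ as $|t|\to\infty$.
A \emph{fixed} commodity has a given departure rate $u_i\colon\R\to\R_{\ge0}$ with compact support, finite total variation $\Var(u_i)$, and $\int u_i=d_i$.

A \emph{flow} $x$ consists of bounded measurable departure rates $x_{i,p}\colon\R\to\R_{\ge0}$ with compact support, for $i\in I$ and $p\in\cP_i$. We require $\sum_p\int x_{i,p}\le d_i$ for flexible commodities and $\sum_p x_{i,p}\le u_i$ for fixed ones. All remaining travelers take the outside option.

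\paragraph{Queues.}
Let $x_{i,p,k}$ be the rate at which the users of $(i,p)$ enter the $k$th edge of $p$. Thus $x_{i,p,1}=x_{i,p}$, and $x_{i,p,|p|+1}$ is their arrival rate.
Let $f_e$ be the sum of all rates entering $e$. A traveler who enters $e$ at time $\theta$ waits for $q_e(\theta)$ and reaches the head of $e$ at time $T_e(\theta)$, where
\begin{equation}\label{eq:queue}
 q_e(\theta)=\max_{\xi\le\theta}\int_\xi^\theta\Bigl(\frac{f_e}{\nu_e}-1\Bigr),
 \qquad T_e(\theta)=\theta+q_e(\theta)+\tau_e .
\end{equation}
If $e$ is the $k$th edge of $p$, the first-in-first-out rule reads
\begin{equation}\label{eq:fifo}
 \int_{-\infty}^{T_e(\theta)}x_{i,p,k+1}=\int_{-\infty}^{\theta}x_{i,p,k}\qquad\text{for all }\theta .
\end{equation}
We use the following standard facts; see~\cite{CCL15}.
Equations~\eqref{eq:queue} and~\eqref{eq:fifo} have a unique solution, obtained by advancing in time steps of length $\min_e\tau_e$.
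Each $q_e$ is Lipschitz and has compact support, $T_e$ is nondecreasing, and flow leaves the queue of $e$ at rate at most $\nu_e$. Almost everywhere,
\begin{equation}\label{eq:dyn}
 f_e=\nu_e(1+q_e')\ \text{ on }\{q_e>0\},\qquad q_e'=0\ \text{ on }\{q_e=0\}.
\end{equation}
The arrival time $a_p(\theta)$ on route $p$ is the composition of the maps $T_e$ along $p$. With $\tau_p$ the total transit time of $p$, the total waiting time is $w_p(\theta)=a_p(\theta)-\theta-\tau_p$.
A flow is \emph{queue-free} if all $q_e$ vanish, that is, if $f_e\le\nu_e$ almost everywhere for all $e$.

\paragraph{Costs and prices.}
The real cost of a trip is $r_{i,p}(\theta)=\alpha_i(a_p(\theta)-\theta)+\sigma_i(a_p(\theta))$.
For each class $j$ in a finite, possibly empty set $J$, the trip produces the externality $g_{i,p,j}+\gamma_{i,j}w_p(\theta)$, where $g_{i,p,j},\gamma_{i,j}\ge0$. The outside option produces none.
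The \emph{social cost} and the total externalities are
\[
 C(x)=\sum_{i,p}\int r_{i,p}\,x_{i,p}+\sum_i o_i\Bigl(d_i-\sum_p\int x_{i,p}\Bigr),
 \qquad
 G_j(x)=\sum_{i,p}\int(g_{i,p,j}+\gamma_{i,j}w_p)\,x_{i,p}.
\]
Under prices $\lambda\in\R^J_{\ge0}$ and $\mu\ge0$, a traveler perceives the cost
\[
 c_{i,p}(\theta)=r_{i,p}(\theta)+\sum_{j\in J}\lambda_j\bigl(g_{i,p,j}+\gamma_{i,j}w_p(\theta)\bigr)+\mu\,w_p(\theta).
\]
The best available cost is $c_i(\theta)=\min\{o_i,\min_p c_{i,p}(\theta)\}$ for a fixed commodity. For a flexible commodity, it is the constant function $c_i=\min\{o_i,\min_{p,\theta}c_{i,p}(\theta)\}$.

\begin{definition}
A flow $x$ is a \emph{dynamic equilibrium}, written $x\in\DE(\lambda,\mu)$, if almost every traveler incurs the best available cost. That is, $c_{i,p}=c_i$ almost everywhere on $\{x_{i,p}>0\}$; for fixed $i$, we have $c_i=o_i$ almost everywhere on $\{\sum_px_{i,p}<u_i\}$; and for flexible $i$, we have $c_i=o_i$ if $\sum_p\int x_{i,p}<d_i$.
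\end{definition}

With the convention $\Var(u_i)=0$ for flexible commodities, our bounds use the parameters
\begin{equation}\label{eq:param}
\begin{gathered}
 D=\sum_i d_i,\qquad N=\sum_i n_id_i,\qquad K=\sum_i\bigl(2\beta_id_i+o_i\Var(u_i)\bigr),\\
 \bar o=\max_i o_i,\qquad \bar\alpha(\lambda)=\max_i\Bigl(\alpha_i+\beta_i+\sum_j\lambda_j\gamma_{i,j}\Bigr).
\end{gathered}
\end{equation}
We call an idling price \emph{admissible} if $\mu>0$ and $\mu\ge2\max_i\beta_i$.

Since $\int q_e'=\int q_eq_e'=0$, equations~\eqref{eq:fifo} and~\eqref{eq:dyn} give, for every flow,
\begin{gather}
 \sum_e\nu_e\,\bigl|\{q_e>0\}\bigr|=\sum_e\int_{\{q_e>0\}}f_e\le N,\label{eq:busy}\\
 W\coloneqq\sum_{i,p}\int w_p\,x_{i,p}=\sum_e\int q_ef_e=\sum_e\nu_e\int q_e .\label{eq:little}
\end{gather}

\begin{remark}\label{rem:outside}
For flexible commodities and given $\lambda$, the model without outside options is a special case.
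By~\eqref{eq:busy}, the departure times at which route $p$ meets a queue have measure at most $L=|p|N/\min_e\nu_e$.
Some departure in $[0,L+1]$ therefore involves no waiting, and its cost is bounded independently of $x$ and $\mu$. An outside option that costs more than this bound is never used in equilibrium.
\end{remark}

\section{Efficiency of equilibria}\label{sec:eff}

This section proves the following theorem and shows that it is tight.

\begin{theorem}\label{thm:main}
Let $\mu$ be admissible, let $x\in\DE(\lambda,\mu)$, and let $\bar c=\max_i\sup_\theta c_i(\theta)\le\bar o$. Then every queue-free flow $y$ satisfies
\[
 C(x)+\ip{\lambda}{G(x)}\;\le\;C(y)+\ip{\lambda}{G(y)}+\bar c\,\Bigl(\frac{\bar\alpha(\lambda)D}{\mu}+\sqrt{\frac{2NK}{\mu}}\Bigr).
\]
\end{theorem}

The central quantity in the proof is the \emph{total queue growth}
\[
 R\coloneqq\sum_e\nu_e\int(q_e')_+=\sum_e\nu_e\int(q_e')_- .
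\]
We first show that $R$ is small in equilibrium, and then that $R$ controls the efficiency loss.

\subsection{An entropy identity}

Let $\eta(z)=(1+z)\log(1+z)-z$ for $z\ge-1$. We have $\eta(0)=\eta'(0)=0$ and $\eta''(z)=1/(1+z)$, so $\eta(z)\ge\frac12(z_-)^2$.

\begin{lemma}\label{lem:entropy}
Every flow satisfies $\displaystyle\sum_{i,p}\int x_{i,p}\log a_p'=\sum_e\nu_e\int\eta(q_e')$.
\end{lemma}
\begin{proof}
For a bounded function $z\ge0$ with compact support, let $S(z)=\int z\log z$, which is finite.
Suppose that two such functions satisfy $\int_{-\infty}^{T(\theta)}\tilde z=\int_{-\infty}^\theta z$ for all $\theta$, where $T\colon\R\to\R$ is nondecreasing, Lipschitz, and onto.
The substitution rule gives $z=(\tilde z\circ T)\,T'$ almost everywhere and $S(\tilde z)=\int z\log(\tilde z\circ T)$. Hence $z\log T'$ is integrable, and
\[
 S(z)-S(\tilde z)=\int z\log T' .
\]
By~\eqref{eq:fifo}, this applies to each edge of a route $p=(e_1,\dots,e_{|p|})$ and also to the composed map $a_p$. Therefore
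\[
 \int x_{i,p}\log a_p'=S(x_{i,p,1})-S(x_{i,p,|p|+1})=\sum_{k=1}^{|p|}\int x_{i,p,k}\log T_{e_k}' .
\]
The sum over all $(i,p)$ is $\sum_e\int f_e\log(1+q_e')$. By~\eqref{eq:dyn}, it equals $\sum_e\nu_e\int(1+q_e')\log(1+q_e')$, and $\int q_e'=0$ finishes the proof.
\end{proof}

The left-hand side involves only complete trips that are actually made. These are exactly the trips on which the equilibrium condition holds with equality.

\begin{lemma}\label{lem:growth}
If $\mu$ is admissible and $x\in\DE(\lambda,\mu)$, then $R\le\sqrt{2NK/\mu}$.
\end{lemma}
\begin{proof}
Fix $i$ and let $m_i=\mu+\alpha_i+\sum_j\lambda_j\gamma_{i,j}$, so that $m_i-\beta_i\ge\mu/2$.
Up to an additive constant, $c_{i,p}$ equals $m_iw_p+\sigma_i\circ a_p$. Since $a_p'=1+w_p'\ge0$, almost everywhere
\[
 c_{i,p}'\ge m_iw_p'-\beta_i(1+w_p').
\]
Two Lipschitz functions have the same derivative almost everywhere on the set where they agree.
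Thus $c_{i,p}'=c_i'$ almost everywhere on $\{x_{i,p}>0\}$, and there
\begin{equation}\label{eq:stretch}
 \log a_p'\le w_p'\le\frac{c_i'+\beta_i}{m_i-\beta_i}.
\end{equation}
If $i$ is flexible, then $c_i'=0$.
If $i$ is fixed, then $c_i'=0$ almost everywhere on $\{c_i=o_i\}$, and $\sum_px_{i,p}=u_i$ almost everywhere outside this set. Integration by parts and $0\le c_i\le o_i$ give
\[
 \sum_p\int x_{i,p}\,c_i'=\int u_i\,\Bigl(c_i-\frac{o_i}2\Bigr)'\le\frac{o_i}{2}\Var(u_i).
\]
Integrating~\eqref{eq:stretch} against $x_{i,p}$ and summing yields $\sum_{i,p}\int x_{i,p}\log a_p'\le K/\mu$.
Now the Cauchy--Schwarz inequality, \eqref{eq:busy}, and Lemma~\ref{lem:entropy} imply
\[
 R^2\le\Bigl(\sum_e\nu_e\bigl|\{q_e>0\}\bigr|\Bigr)\Bigl(\sum_e\nu_e\int (q_e')_-^2\Bigr)\le2N\sum_e\nu_e\int\eta(q_e')\le\frac{2NK}{\mu}.\qedhere
\]
\end{proof}

\subsection{Deviating to a queue-free flow}

Suppose that a single traveler switches to the route and departure time assigned by a queue-free flow $y$. The next lemma bounds the resulting waiting time on average.

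\begin{lemma}\label{lem:dev}
Let $w_p$, $W$, and $R$ belong to an arbitrary flow $x$. Let $y$ be a queue-free flow whose inflow into each edge $e$ is at most $\rho\nu_e$, where $\rho\in(0,1]$. Then for all $h>0$,
\[
 \sum_{i,p}\int y_{i,p}\min\{w_p,h\}\le\rho\,(W+hR).
\]
\end{lemma}
\begin{proof}
Let $\hat q_e(\theta)=\max_{0\le\xi\le h}q_e(\theta+\xi)$. Then $\hat q_e(\theta)\le q_e(\theta)+\int_\theta^{\theta+h}(q_e')_+$, so~\eqref{eq:little} gives $\sum_e\nu_e\int\hat q_e\le W+hR$.

Consider a route $p=(e_1,\dots,e_{|p|})$ and let $t_k=\sum_{l<k}\tau_{e_l}$.
A traveler who departs at $\theta$, and has waited for at most $h$ before reaching $e_k$, enters $e_k$ during $[\theta+t_k,\theta+t_k+h]$. The wait on $e_k$ is then at most $\hat q_{e_k}(\theta+t_k)$.
The waits on all such edges add up either to $w_p(\theta)$ or to more than $h$. Hence
\[
 \min\{w_p(\theta),h\}\le\sum_k\hat q_{e_k}(\theta+t_k).
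\]
Under $y$, a traveler departing at $\theta$ enters $e_k$ exactly at time $\theta+t_k$. Integrating against $y_{i,p}$ and summing therefore gives at most $\sum_e\rho\nu_e\int\hat q_e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Pi$ be the total perceived cost in $x$, that is, the sum of $d_ic_i$ over the flexible commodities and of $\int u_ic_i$ over the fixed ones. By the equilibrium condition,
\begin{equation}\label{eq:Pi}
 C(x)+\ip{\lambda}{G(x)}+\mu W=\Pi\le\bar cD .
\end{equation}
Put $m=\mu+\bar\alpha(\lambda)$ and $h=\bar c/m$. Let $c^0_{i,p}$ be the perceived cost in the empty network.
We have both $c_i\le c_{i,p}\le c^0_{i,p}+mw_p$ and $c_i\le\bar c=mh$. As $c^0_{i,p}\ge0$, it follows that
\[
 c_i\le c^0_{i,p}+m\min\{w_p,h\}.
\]
We apply this inequality to the travelers who drive in $y$, and $c_i\le o_i$ to the others. With $\rho$ as in Lemma~\ref{lem:dev}, this gives
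\begin{equation}\label{eq:key}
 \Pi\le C(y)+\ip{\lambda}{G(y)}+\rho\,(mW+\bar cR).
\end{equation}
Take $\rho=1$ and subtract $\mu W$. The remaining error is $\bar\alpha(\lambda)W+\bar cR$. We have $W\le\bar cD/\mu$ by~\eqref{eq:Pi}, and Lemma~\ref{lem:growth} bounds $R$.
\end{proof}

For the classical rush-hour model, the guarantee becomes multiplicative. Let $\OPT$ denote the infimum of $C$ over all queue-free flows.

\begin{corollary}\label{cor:poa}
Let $J=\emptyset$. Consider one flexible commodity with routes of at most $n$ edges, value of time $\alpha$, and schedule cost $\sigma(t)=\beta^{\mathrm e}t_-+\beta^{\mathrm l}t_+$, where $0<\beta^{\mathrm e}\le\alpha$ and $\beta^{\mathrm l}>0$. Put $\beta=\max\{\beta^{\mathrm e},\beta^{\mathrm l}\}$. If
\[
 \varepsilon\coloneqq\frac{\alpha+\beta}{\mu}+2\sqrt{\frac{n\beta}{\mu}}\le\frac12,
\]
then every dynamic equilibrium satisfies $C(x)\le(1+72\varepsilon)\OPT$.
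\end{corollary}
\begin{proof}
The price is admissible, and the error in Theorem~\ref{thm:main} is $\varepsilon\bar cD$. Let $y$ be queue-free and let $c^*=C(y)/D$. It suffices to show $\bar c\le72c^*$.
This is clear if the outside option costs at most $2c^*$.
Otherwise, by Markov's inequality, we can select a mass $D/2$ of drivers in $y$ whose real cost is at most $2c^*$. Their entire trips lie in the interval $Z=[-4c^*/\beta^{\mathrm e},\,2c^*/\beta^{\mathrm l}]$.

Double this part of $y$ and average it over a time shift that is uniform in $4Z$.
The resulting flow $y'$ serves the whole demand, and its inflow into $e$ is at most $2\nu_e|Z|/|4Z|=\nu_e/2$.
Since $\sigma$ is subadditive and at most $16c^*$ on $4Z$, we have $C(y')\le18c^*D$.
Now apply~\eqref{eq:key} to $y'$ with $\rho=1/2$. As $\Pi=\bar cD$ and $mW+\bar cR\le(1+\varepsilon)\bar cD$, we obtain $\bar c\le18c^*+\frac34\bar c$.
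\end{proof}

The bound does not involve the outside option, so by Remark~\ref{rem:outside} it also holds without one.

\subsection{Tightness}

We now construct equilibria in which small oscillating queues deter everybody from the better of two routes.

\begin{theorem}\label{thm:lower}
For every even $k\ge5120$ and all sufficiently large $\mu$, there is an instance with fixed commodities, $J=\emptyset$, $\bar\alpha=1$, $\bar o=4k$, $D\le N\le5k$, and $K=O(k^3)$ that has a dynamic equilibrium $x$ with
\[
 C(x)\ge\OPT+\frac{k^3}{160\sqrt{1+\mu}} .
\]
\end{theorem}

For these parameters, the error in Theorem~\ref{thm:main} is $O(k^3/\sqrt\mu)$, so the two bounds match.

\begin{proof}
Put $h=1/(1+\mu)$, $s=k\sqrt h$, $\ell=h/s=s/k^2$, and $\Delta=sk^2/20$.
For fixed $k$, all four tend to zero as $\mu$ grows, and we take $\mu$ large without further mention. Constants in $O_k(\cdot)$ may depend on $k$.
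All commodities have $\alpha_i=1$ and $\sigma_i=0$.

\emph{The network.}
All capacities are $1$. There are edges $e_1,\dots,e_k$ with transit time $2\pi\ell-2h$.
Two parallel connectors, with transit times $\pi\ell$ and $(2\pi-2\pi/k)\ell$, lead from the head of $e_j$ to the tail of $e_{j+1}$.
The \emph{main} commodity has departure rate $1/2$ on $[0,1]$, outside option $4k$, and two routes through $e_1,\dots,e_k$.
Route $P$ uses the short connectors and route $P'$ the long ones.
They end with two parallel edges whose transit times are $O_k(s)$ and are chosen so that $\tau_P=\tau_{P'}+\Delta$.

\emph{The queues.}
Let $\Theta\in[2,3]$ be a multiple of $2\pi\ell$. We will arrange that every $e_j$ has the queue
\[
 q(\theta)=h\bigl(2+\sin(\theta/\ell)\bigr)\qquad\text{on }[0,\Theta],
\]
extended linearly to the value $0$ at $-2h$ and at $\Theta+2h$, and by $0$ beyond. The other edges receive inflow at most $1$ and have no queue.

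Consider a departure during $[0,1]$ on either route, and let $\ell\vartheta_j\in[0,\Theta]$ be the time of entering $e_j$. Modulo $2\pi$,
\[
 \vartheta_{j+1}=\vartheta_j+s\sin\vartheta_j+\varphi,\qquad\text{where $\varphi=\pi$ on $P$ and $\varphi=-2\pi/k$ on $P'$.}
\]
With $z_j=\vartheta_1+(j-1)\varphi$, we get $\vartheta_j=z_j+s\sum_{l<j}\sin z_l+O_k(s^2)$ modulo $2\pi$. On both routes $\sum_j\sin z_j=0$, so the total waiting time $w$ satisfies
\[
 \frac wh=2k+\sum_j\sin\vartheta_j=2k+sQ+O_k(s^2),\qquad\text{where } Q=\sum_{l<j}\cos z_j\sin z_l .
\]
On $P$, we have $Q=-\frac k2\sin\vartheta_1\cos\vartheta_1\le\frac k4$.
On $P'$, write $2\cos z_j\sin z_l=\sin(z_j+z_l)-\sin(z_j-z_l)$. The first terms sum to zero, because $2\sum_{l<j}\mathrm e^{\mathrm i(z_j+z_l)}=(\sum_j\mathrm e^{\mathrm iz_j})^2-\sum_j\mathrm e^{2\mathrm iz_j}=0$. Hence, on $P'$,
\[
 Q=\frac12\sum_{b=1}^{k-1}(k-b)\sin\frac{2\pi b}k=\frac k4\cot\frac\pi k .
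\]
For every departure time in $[0,1]$, it follows that
\begin{equation}\label{eq:deter}
 (1+\mu)(w_{P'}-w_P)\ge\frac{sk}4\Bigl(\cot\frac\pi k-1\Bigr)-O_k(s^2)\ge\Delta .
\end{equation}

\emph{The equilibrium.}
Send the main commodity along $P$. Given the queues above, it enters $e_j$ during an interval $Z_j$ at the rate $v_j=\frac12(\mathrm d\vartheta_j/\mathrm d\vartheta_1)^{-1}$. Put $v_j=0$ outside $Z_j$. Here
\[
 \frac{\mathrm d\vartheta_j}{\mathrm d\vartheta_1}=\prod_{l<j}(1+s\cos\vartheta_l)=1+s\sum_{l<j}\cos z_l+O_k(s^2),\qquad
 \frac{\mathrm d^2\vartheta_j}{\mathrm d\vartheta_1^2}=-s\sum_{l<j}\sin z_l+O_k(s^2).
\]
Consecutive terms cancel in both sums, so each sum has absolute value at most $1$.
Thus $|v_j-\frac12|\le2s$ on $Z_j$. Since $\vartheta_1$ ranges over an interval of length $1/\ell$, also $\Var(v_j)=O(1+s/\ell)=O(k^2)$.

For each $j$, add a \emph{local} commodity with the single route $e_j$, outside option $4$, and departure rate
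\[
 u_j=(1+q')\mathbf 1_{\{q>0\}}-v_j\ge0 .
\]
Its demand is at most $4$, and $\Var(u_j)=O(k^2)$. The main routes have $2k$ edges, so the parameters are as claimed.
Let $x$ be the flow in which everybody drives and the main commodity uses $P$.
By induction on $j$, the inflow into $e_j$ is $(1+q')\mathbf 1_{\{q>0\}}$, so its queue is indeed $q$.
Local travelers perceive a cost of at most $1+3=4$. Main travelers perceive at most $1+3k\le4k$, and by~\eqref{eq:deter} they do not gain by switching to $P'$. Hence $x$ is an equilibrium.

\emph{A better flow.}
Let $t_0=13k\ell\le s$. In the flow $y$, the main commodity uses $P'$ at rate $\frac12-3s$ during $[t_0,1-t_0]$, and local commodity $j$ drives at rate $\min\{u_j,1\}$.
Main travelers reach $e_j$ within time $t_0$ of their departure, both in $x$ and on the empty route $P'$. So in $y$ they enter $e_j$ only during $[t_0,1]\subseteq Z_j$, where $u_j\le\frac12+3s$. Thus $y$ is queue-free.

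In $y$, the outside option is taken by a mass of at most $3s+t_0\le4s$ of the main commodity, and at most $s\Theta+2h\le4s$ of each local commodity. This costs at most $32ks$ in total.
No driver has a higher real cost than in $x$, and a mass of at least $1/4$ saves at least $\Delta$. Therefore
\[
 C(x)-C(y)\ge\frac{sk^2}{80}-32ks\ge\frac{sk^2}{160}=\frac{k^3}{160\sqrt{1+\mu}}.\qedhere
\]
\end{proof}

\section{Implementability of budgets}\label{sec:budget}

Fix budgets $B\in\R^J_{>0}$ and an idling price $\mu$. Following~\cite{YW11,GHKMW}, we call $(x,\lambda)$ a \emph{market equilibrium} if
\[
 x\in\DE(\lambda,\mu),\qquad G(x)\le B,\qquad\ip{\lambda}{G(x)-B}=0 .
\]
In particular, the prices $(\lambda,\mu)$ then implement $B$. Since no traveler pays more than $\bar o$,
\begin{equation}\label{eq:pricebound}
 \ip\lambda{G(x)}\le\bar oD\qquad\text{for every }x\in\DE(\lambda,\mu).
\end{equation}
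The price $\lambda_j$ already applies to the emissions of idling vehicles. The following example shows that this does not suffice for efficiency.

\begin{example}\label{ex:carbon}
Let $\mu=0$ and $|J|=1$. One fixed commodity departs at rate $2$ during $[0,2]$ and has $\alpha=\gamma=1$, $\sigma=0$, and outside option $o\ge2$.
There are two parallel edges with $(\tau,\nu,g)=(1,1,0)$ and $(2,2,1)$.
An even split is queue-free, costs $6$, and meets the budget $B=2$.

Under any price $\lambda$, everybody uses the first edge until its queue reaches the level $q^*=\min\{1,(o-1)/(1+\lambda)\}$. Afterwards, that edge receives inflow~$1$.
If $q^*=1$, the first edge alone exhausts the budget. If $q^*<1$, the second edge is more expensive than the outside option.
In both cases, an equilibrium that respects $B$ leaves the second edge empty. It sends a mass of at least $1$ to the outside option and thus costs at least $o$, which is arbitrarily large.
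\end{example}

\subsection{Existence}

\begin{theorem}\label{thm:exist}
Let $\mu$ be admissible. Then $\DE(\lambda,\mu)\ne\emptyset$ for every $\lambda$, and a market equilibrium exists for every $B\in\R^J_{>0}$.
\end{theorem}
\begin{proof}
Choose $H$ such that all $u_i$ vanish outside $[-H,H]$, and such that for flexible $i$, every departure at a time $|\theta|\ge H$ has real cost above $o_i$, whatever the arrival time. This is possible because $\alpha_i>0$ and $\sigma_i(t)\to\infty$ as $|t|\to\infty$.
Let $U=3\max_e\nu_e$. Let $X$ be the set of flows supported in $[-H,H]$ with $x_{i,p}\le U$ for all flexible $i$.
In the weak topology of $L^2$, the convex set $X$ is compact and metrizable.

We claim that weak convergence $x^n\to x$ in $X$ implies uniform convergence of the queues.
All rates $x^n_{i,p,k}$ are uniformly bounded, and they have a common compact support because $q_e\le N/\nu_e$.
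So every subsequence has a further subsequence along which these rates converge weakly, and their primitives converge uniformly.
By~\eqref{eq:queue}, the queues then converge uniformly, and~\eqref{eq:queue} and~\eqref{eq:fifo} pass to the limit. The uniqueness of their solution proves the claim.
Consequently, $G$ is continuous on $X$, and $(x,\lambda)\mapsto c_{i,p}$ is continuous with respect to the uniform norm on $[-H,H]$.

Choose $M_j>\bar oD/B_j$ and let $\Lambda=\prod_j[0,M_j]$. The correspondence
\[
 (x,\lambda)\mapsto\Bigl(\operatorname*{arg\,min}_{z\in X}\sum_{i,p}\int(c_{i,p}-o_i)\,z_{i,p}\Bigr)\times\Bigl(\operatorname*{arg\,max}_{\lambda'\in\Lambda}\ip{\lambda'}{G(x)-B}\Bigr)
\]
on the compact convex set $X\times\Lambda$ has a closed graph and nonempty convex values. By the Kakutani--Fan--Glicksberg theorem~\cite{Glicksberg52}, it has a fixed point $(x,\lambda)$.

For a fixed commodity, optimality in the first component is the equilibrium condition.
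For a flexible commodity $i$, it yields a threshold $\kappa\le o_i$, equal to $o_i$ if the outside option is used, such that almost everywhere $x_{i,p}=0$ on $\{c_{i,p}>\kappa\}$ and $x_{i,p}=U$ on $\{c_{i,p}<\kappa\}$.
We show that the latter set is empty.
Otherwise it has a component $(\theta_1,\theta_2)\subseteq(-H,H)$ with $c_{i,p}(\theta_1)=c_{i,p}(\theta_2)=\kappa$.
A mass $U(\theta_2-\theta_1)$ departs on $p$ during this interval and arrives at rate at most $U/3$. Hence $A\coloneqq a_p(\theta_2)-a_p(\theta_1)\ge3(\theta_2-\theta_1)$.
With $m_i>2\beta_i$ as in the proof of Lemma~\ref{lem:growth},
\[
 c_{i,p}(\theta_2)-c_{i,p}(\theta_1)\ge m_i\bigl(A-(\theta_2-\theta_1)\bigr)-\beta_iA\ge\bigl(\tfrac23m_i-\beta_i\bigr)A>0,
\]
a contradiction. Thus $x\in\DE(\lambda,\mu)$.

If $G_j(x)>B_j$, then $\lambda_j=M_j$, which contradicts~\eqref{eq:pricebound}. If $G_j(x)<B_j$, then $\lambda_j=0$. So $(x,\lambda)$ is a market equilibrium.
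For a given $\lambda$, the same argument with $\Lambda=\{\lambda\}$ yields a dynamic equilibrium.
\end{proof}

\subsection{Removing queues}

We next compare queue-free flows with general flows.
For $\delta\in(0,1]$, let $b=\lceil\bar o/(\delta\min_i\alpha_i)\rceil$.
The \emph{$\delta$-parking extension} of an instance has, at every node, an additional loop with transit time $\delta$ and capacity $bD/\sqrt\delta$.
Up to $b$ traversals of loops may be inserted into any route, without changing its values $g_{i,p,j}$. A loop represents a stop with the engine turned off.
Let $\Gamma=K+D(\bar\alpha(0)+\bar o)$.

\begin{lemma}\label{lem:round}
Let $x$ be a flow and let $\delta\in(0,1]$. There is a queue-free flow $y$ with $G(y)\le G(x)$ and $C(y)\le C(x)+\Gamma\sqrt\delta$
\begin{enumerate}
\item[(i)] in the same instance, if almost every driver in $x$ waits for at most $\delta$ in total;
\item[(ii)] in the $\delta$-parking extension, for arbitrary $x$.
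\end{enumerate}
\end{lemma}
\begin{proof}
We first give each driver an itinerary without queueing that has the same departure time.
In case~(i), we keep the route.
In case~(ii), we move drivers with real cost above $o_i$ to the outside option. For each other driver, we insert loops so that the total parking time before the $k$th edge equals the total wait on the first $k$ edges in $x$, rounded up to a multiple of $\delta$. At most $b$ loops are needed.

Compare the time at which a driver now enters an original edge $e$ with the time at which this driver leaves the queue of $e$ in $x$.
In case~(i), it is earlier by an amount in $[0,\delta]$. In case~(ii), it is later by an amount in $[0,\delta]$.
So, with $\Delta=\sqrt\delta$, a mass of at most $\nu_e(\Delta+\delta)$ enters $e$ during any interval of length $\Delta$.

Let $\tilde x_{i,p}$ be the departure rates of the new itineraries, and put
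\[
 y_{i,p}(\theta)=\frac1{\Delta+\delta}\int_{\theta-\Delta}^{\theta}\tilde x_{i,p}.
\]
These rates respect the capacities of the original edges, and also those of the loops, since each loop is entered by a total mass of at most $bD$.
Every driver is delayed by at most $\Delta$, and a fraction of at most $\delta/\Delta=\Delta$ moves to the outside option.
For a fixed commodity, $\int(\sum_py_{i,p}-u_i)_+\le\Delta\Var(u_i)$. We scale its rates down pointwise so that this excess takes the outside option as well.

No externality has increased. The social cost has increased by at most
\[
 \sum_i\Bigl(d_i(\alpha_i+\beta_i)\delta+d_i\beta_i\Delta+d_io_i\Delta+o_i\Delta\Var(u_i)\Bigr)\le\Gamma\sqrt\delta.\qedhere
\]
\end{proof}

\subsection{Application to tradable credit schemes}

For $B\in\R^J_{\ge0}$, let
\[
 \OPT(B)=\inf\{C(y)\mid y\text{ is queue-free and }G(y)\le B\}.
\]
Queue-free flows form a convex set that contains the zero flow, and $C$ and $G$ are affine on this set. So $\OPT(\cdot)$ is finite and convex. Its negative gradient, where it exists, is the vector of marginal abatement costs.

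\begin{theorem}\label{thm:market}
Let $B\in\R^J_{>0}$, let $\mu\ge\bar o$ be admissible, and put $\bar\alpha_B=\bar\alpha(0)+\bar oD\max_{i,j}\gamma_{i,j}/B_j$. Every market equilibrium $(x,\lambda)$ satisfies
\[
 -\Gamma\sqrt{\frac{\bar o}{\mu}}\;\le\;C(x)-\OPT(B)\;\le\;\bar o\,\Bigl(\frac{\bar\alpha_BD}{\mu}+\sqrt{\frac{2NK}{\mu}}\Bigr).
\]
If $\lambda^*$ is an accumulation point of market prices as $\mu\to\infty$, then $-\lambda^*$ is a subgradient of $\OPT$ at $B$. In particular, for almost every $B$, all market prices converge to $-\nabla\OPT(B)$.
\end{theorem}
\begin{proof}
Almost every driver waits for at most $\bar o/\mu$, so Lemma~\ref{lem:round}(i) gives the lower bound.
By~\eqref{eq:pricebound}, we have $\ip\lambda B=\ip\lambda{G(x)}\le\bar oD$. Hence the market prices are bounded, and $\bar\alpha(\lambda)\le\bar\alpha_B$.
Let $\varepsilon_\mu$ denote the claimed upper bound. We apply Theorem~\ref{thm:main} to all queue-free $y$ with $G(y)\le B'$ and obtain
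\[
 C(x)\le\OPT(B')+\ip\lambda{B'-B}+\varepsilon_\mu\qquad\text{for all }B'\in\R^J_{\ge0}.
\]
The choice $B'=B$ gives the upper bound.
Letting $\mu\to\infty$ gives $\OPT(B)\le\OPT(B')+\ip{\lambda^*}{B'-B}$, which is the subgradient inequality. Finally, a convex function is differentiable almost everywhere.
\end{proof}

\begin{corollary}\label{cor:park}
Let $B\in\R^J_{>0}$ and $\varepsilon>0$. There are $\delta$ and $\mu_0$ such that, for all $\mu\ge\mu_0$, every market equilibrium $(x,\lambda)$ of the $\delta$-parking extension satisfies $C(x)\le C(z)+\varepsilon$ for every flow $z$ of the original instance with $G(z)\le B$, whether or not $z$ has queues.
\end{corollary}
\begin{proof}
Choose $\delta$ with $\Gamma\sqrt\delta\le\varepsilon/2$. By Lemma~\ref{lem:round}(ii), the value $\OPT(B)$ of the extension is at most $C(z)+\varepsilon/2$. Now apply Theorem~\ref{thm:market} to the extension.
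\end{proof}

\section{Conclusion}

In queueing networks, uniform prices come arbitrarily close to what a central planner can achieve by assigning routes and times within the capacities.
A regulator may issue credits for each pollutant and post one sufficiently high price on idling. Every resulting market equilibrium respects the budgets at nearly minimal cost.

The guarantee is approximate, and Theorem~\ref{thm:lower} shows that its rate cannot be improved in general. That construction uses fixed departure rates, and we do not know the optimal rate when all commodities are flexible.
Our argument also differentiates the equilibrium condition, so it does not cover approximate equilibria or the outcomes of learning dynamics.
It remains open whether a comparable bound holds for these, and whether the entropy method extends to models in which speed decreases continuously with density.

\end{document}
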